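\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Weyl-parallel forms]{Weyl-parallel forms, stabilizers and Pl\"ucker relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

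\begin{abstract}
We give a short, self-contained proof of the theorem of Belgun and
Moroianu describing the Weyl structures which preserve a weightless
exterior form. No classification of holonomy groups is used, and the
reducible and irreducible cases are not distinguished. The argument
takes place in a single tangent space, and rests on the first Bianchi
identity, the simplicity of $\so(n)$, and the second derivative test
at a maximum of the form.

\bigskip

\noindent
2020 {\it Mathematics Subject Classification}: Primary 53C18, 53C05, 53C29.

\medskip
\noindent{\it Keywords:} Weyl structures, parallel forms, conformal
products, Pl\"ucker relations.
\end{abstract}

\maketitle

\section{Introduction}

A {\em Weyl structure} on a conformal manifold $(M^n,c)$ is a
torsion-free connection $D$ preserving $c$. The curvature which it
induces on the weight bundle is a 2-form $F$, the {\em Faraday form}.
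When $F$ vanishes, $D$ is called {\em closed}. It is then locally the
Levi-Civita connection of a metric in $c$, and its parallel forms are
governed by Riemannian holonomy theory.

Belgun and Moroianu \cite{BM} showed that non-closed Weyl structures
have very few parallel forms. Apart from the fundamental forms of
Hermitian surfaces, a parallel weightless form of degree
$1\le k\le n-1$ is locally a combination of the volume forms of the two
factors of a {\em conformal product}. Their proof deals with
irreducible holonomy by means of the Merkulov-Schwachh\"ofer
classification \cite{MS}. For reducible holonomy it develops a calculus
on conformal products, and then examines the possible bidegrees of the
form one by one.

Other approaches are known for each half of this argument. Grabbe
\cite{Gr} computed the holonomy of non-closed conformal products, while
still referring to \cite{MS} in the irreducible case. In the equivalent
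language of metric connections with vectorial torsion, Agricola and
Friedrich \cite{AF} observed that $F\wedge\omega=0$ for every parallel
form $\omega$ of positive degree, and Nagy \cite{N} obtained a closedness
theorem for irreducible holonomy with the help of Kostant's invariant
4-forms.

We prove here the whole result (Theorem \ref{main}) by one argument,
in which the holonomy group is never determined. Take a point where
$F\ne0$, and let $\fg\subset\so(n)$ be the stabilizer of $\omega$ there.
In Section 2 we see that $F$ is orthogonal to $[\fg^\perp,\fg^\perp]$
and to all 2-forms obtained by contracting $\omega$ with $k-2$ vectors.
For $n\ge5$ the simplicity of $\so(n)$ then forces these contractions to
lie in $\fg$ (Lemma \ref{simple}). This is a quadratic condition on
$\omega$, which we solve by looking at a $k$-plane on which $\omega$ is
maximal (Lemma \ref{plucker}). The plane turns out to be
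$\fg$-invariant, and its parallel transport gives the conformal product
(Sections 3 and 5). For $n\le4$ the normal form of $\omega$ suffices.

Several ingredients have a history. The idea of exploiting the failure
of the pair symmetry of the curvature comes from \cite{Mo} and
\cite{BM}, and this failure is written as a commutator with $F$ in
\cite{BM,Gr,N}. The arguments with ideals and Casimir operators in Lemma
\ref{simple} are of a kind familiar from normal homogeneous spaces
(cf.\ \cite[Ch.~7]{Be}). The quadratic condition is the {\em orthogonal
Pl\"ucker relation} of Figueroa-O'Farrill and Papadopoulos \cite{FP},
who solved it in low dimensions. Its Euclidean solutions of degree
$k\ge4$ were found by Nagy \cite{N} and Papadopoulos \cite{P} (see also
\cite{GG} for $k=4$). Thus the decomposition in Lemma \ref{plucker} is
known, but we give a direct proof instead of quoting it. Its starting
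point is the first and second variation of a calibration at a calibrated
plane (cf.\ \cite{HL}). What we believe to be new is the reduction of the
problem to the Pl\"ucker relation, and the solution of the latter by a
trace identity.

\section{Preliminaries}

Let $D$ be a Weyl structure on a connected conformal manifold $(M^n,c)$,
and fix a metric $g=\la\cdot,\cdot\ra$ in $c$. The {\em Lee form} $\theta$
is defined by $Dg=-2\theta\otimes g$. It determines $D$ through the
Koszul formula, and $F=d\theta$. The connection
$$\nabla_XY:=D_XY-\theta(X)Y$$
preserves $g$ and has the same parallel distributions as $D$. Its
curvature $R$ is related to that of $D$ by
$R^D_{X,Y}=R_{X,Y}+F(X,Y)\Id$.

A {\em weightless} $k$-form is a section of $\Lambda^kT^*M\otimes L^k$,
where $L$ is the weight bundle. The metric $g$ trivializes $L$, so we
regard weightless forms as ordinary forms. Being $D$-parallel as a
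weightless form then means $\nabla\omega=0$, that is,
$D\omega=-k\,\theta\otimes\omega$ as an ordinary form. Since $D$ has no
torsion, this implies
\begin{equation}\label{d}
d\omega=-k\,\theta\wedge\omega .
\end{equation}

On a Euclidean space $V$ we identify vectors with 1-forms, and
$A\in\so(V)$ with the 2-form $\la A\,\cdot,\cdot\ra$. Thus
$(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X$, and the scalar product of
2-forms is $\ad$-invariant. The {\em stabilizer} of a $k$-form $\omega$
is the Lie algebra of all $A\in\so(V)$ with $A\cdot\omega=0$. It is
different from $\so(V)$ if $\omega\ne0$ and $0<k<\dim V$. By a
{\em contraction} of $\omega$ we always mean a 2-form
$\omega(X_1,\dots,X_{k-2},\cdot,\cdot)$.

\begin{lemma}\label{curv}
Let $x\in M$ and $V=T_xM$.
\begin{enumerate}
\item[(i)] If a subalgebra $\fg\subset\so(V)$ contains all the $R_{X,Y}$,
then $F_x$ is orthogonal to $[\fg^\perp,\fg^\perp]$.
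\item[(ii)] If $\omega$ is a parallel weightless $k$-form with
$2\le k\le n-1$, then $F_x$ is orthogonal to the contractions of
$\omega_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first Bianchi identity for $D$ and the formula
$[F,X\wedge Y]=FX\wedge Y+X\wedge FY$ give, for cyclic sums over $X,Y,Z$,
$$\sum R_{X,Y}Z=-\sum F(X,Y)Z=\tfrac12\sum\,[F,X\wedge Y]Z .$$
Hence $K(X\wedge Y):=R_{X,Y}-\frac12[F,X\wedge Y]$ satisfies the first
Bianchi identity and takes values in $\so(V)$. Like any Riemannian
curvature operator, $K$ is therefore a symmetric endomorphism of
$\so(V)$. For $A,B\in\fg^\perp$ the number
$\la KA,B\ra=-\frac12\la F,[A,B]\ra$ is also skew-symmetric in $A,B$, so
it vanishes.

(ii) Choose a local orientation. The form $*\omega$ is parallel of degree
$n-k\ge1$. Differentiating \eqref{d} for $*\omega$ yields
$F\wedge*\omega=0$. Thus $\la\xi\wedge F,\omega\ra=0$ for every
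$(k-2)$-form $\xi$, which is the assertion.
\end{proof}

\section{Conformal products}

We recall the notion introduced in \cite{BM}, and reprove the only fact
about it that we need.

\begin{definition}
A conformal structure on $M_1\times M_2$ is a {\em conformal product} of
$(M_1,[g_1])$ and $(M_2,[g_2])$ if it contains a metric
$e^{2f_1}g_1+e^{2f_2}g_2$, where $f_1,f_2$ are functions on
$M_1\times M_2$. Equivalently, the two projections are conformal
submersions with orthogonal fibers. A Weyl structure is {\em adapted} if
it preserves $TM_1$ and $TM_2$.
\end{definition}

\begin{lemma}\label{prod}
Let $TM=H_1\oplus H_2$ be an orthogonal splitting into non-zero
$D$-parallel distributions. Then every point has a neighborhood
$M_1\times M_2$, with $H_i=TM_i$, on which $c$ is a conformal product and
$D$ is the unique adapted Weyl structure.
\end{lemma}

\begin{proof}
As $D$ is torsion-free, both distributions are integrable, so locally
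$M=M_1\times M_2$ with $M_i$ connected and $H_i=TM_i$. Let $X,Y$ be vector
fields on $M_1$ and $U$ a vector field on $M_2$. Then $D_UX=D_XU$ lies in
$H_1\cap H_2=0$, and likewise $D_UY=0$. Consequently
$$U\big(g(X,Y)\big)=-2\theta(U)\,g(X,Y).$$
Along $M_2$ the restriction of $g$ to $H_1$ thus only changes by a factor.
It equals $e^{2f_1}g_1$ for some metric $g_1$ on $M_1$, and
$\theta(U)=-U(f_1)$. In the same way $g=e^{2f_2}g_2$ on $H_2$ and
$\theta(X)=-X(f_2)$. These formulas determine $\theta$, which proves
uniqueness.
\end{proof}

\section{Stabilizers of exterior forms}

This section consists of two lemmas of linear algebra.

\begin{lemma}\label{simple}
Let $\fs$ be a compact simple Lie algebra with an invariant scalar
product, $\fg\ne\fs$ a subalgebra, and $\fm=\fg^\perp$. If a
$\fg$-invariant subspace $\fk\ne\fs$ contains $[\fm,\fm]$, then
$\fk=\fg$.
\end{lemma}

\begin{proof}
The centralizer $\fz$ of a $\fg$-invariant subspace $\fu\ne0$ is
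normalized by $\fg$, by $\fu$ and by itself. If these three span $\fs$,
then $\fz$ is an ideal, and $\fz=0$ because $\fs$ is simple. We use this
observation twice.

Taking $\fu=\fm$, we see that $\fm$ has trivial centralizer. Hence the
operator $T:=\sum\ad(A_\alpha)^2$, where $\{A_\alpha\}$ is an orthonormal
basis of $\fm$, is negative definite. Adding the analogous sum for $\fg$
gives the Casimir operator of $\fs$, which is a scalar. Therefore $T$
preserves $\fg$, and
$$\fg=T\fg\subset[\fm,[\fm,\fg]]\subset[\fm,\fm]\subset\fk .$$

We can now write $\fk=\fg\oplus\fp$ and $\fm=\fp\oplus\fn$, where
$\fp:=\fk\cap\fm$ and $\fn:=\fk^\perp\ne0$. By hypothesis $\fk$ is a
subalgebra, so $[\fk,\fn]\subset\fn$. It follows that
$[\fp,\fn]\subset\fn\cap[\fm,\fm]=0$. The observation applied to
$\fu=\fn$ gives $\fp=0$.
\end{proof}

We write $\omega_H$ for a unit volume form of a subspace $H\subset V$.

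\begin{lemma}\label{plucker}
Let $\omega\ne0$ be a $k$-form on a Euclidean space $V$ of dimension $n$,
where $3\le k<n\le2k$. Assume that its stabilizer $\fg$ contains all its
contractions. Then there is a $\fg$-invariant subspace $H$ of dimension
$k$ such that
\begin{equation}\label{nf}
\omega=\lambda\,\omega_H+\mu\,\omega_{H^\perp},\qquad\lambda,\mu\in\R,
\quad\text{with $\mu=0$ unless $n=2k$.}
\end{equation}
\end{lemma}

\begin{proof}
Choose unit vectors $e_1,\dots,e_k$ maximizing $\omega(e_1,\dots,e_k)$,
and rescale $\omega$ so that the maximum is $1$. Then
\begin{equation}\label{max}
\omega(v_1,\dots,v_k)\le|v_1|\cdots|v_k|\qquad\forall\ v_1,\dots,v_k\in V.
\end{equation}
Denote by $\omega_i(X)$ the value of $\omega(e_1,\dots,e_k)$ after $e_i$
is replaced by $X$. The linear form $\omega_i$ attains its maximum $1$ on
the unit sphere at $e_i$, so $\omega_i(X)=\la e_i,X\ra$. In particular
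the $e_i$ are orthonormal. Let $H$ be their span and $W:=H^\perp$.

For $i\ne j$ define $A_{ij}\in\so(V)$ by letting $\la A_{ij}X,Y\ra$ be the
value of $\omega(e_1,\dots,e_k)$ after $e_i,e_j$ are replaced by $X,Y$
respectively. Up to sign $A_{ij}$ is a contraction of $\omega$, so it
lies in $\fg$. It maps $e_i$ to $e_j$, $e_j$ to $-e_i$, and the other
$e_l$ to $0$. Thus
$$A_{ij}=e_i\wedge e_j+a_{ij},\qquad a_{ij}=-a_{ji}\in\so(W).$$
We set $a_{ii}:=0$, and claim that all the $a_{ij}$ vanish.

Consider the symmetric, trace-free endomorphism $C$ of $W^k$ given by
$(Cw)_j:=\sum_ia_{ij}w_i$. Putting $v_i=e_i+tw_i$ in \eqref{max} and
comparing the terms in $t^2$, we get
$\sum_{i<j}\la a_{ij}w_i,w_j\ra\le\frac12\sum_i|w_i|^2$, that is,
\begin{equation}\label{le}
C\le\Id .
\end{equation}
Next, let $i,j,l$ be distinct. Evaluate $A_{ij}\cdot\omega=0$ on
$(e_1,\dots,e_k)$ with $e_j,e_l$ replaced by $X,Y$. Only the slots
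$j,l,i$ contribute, and they give
$$\la A_{jl}A_{ij}X,Y\ra+\la A_{jl}X,A_{ij}Y\ra-\la A_{il}X,Y\ra=0 .$$
Hence $[A_{jl},A_{ij}]=A_{il}$, and on $W$
\begin{equation}\label{br}
[a_{jl},a_{ij}]=a_{il}.
\end{equation}

Suppose that $k\ge4$. The trace of a product of three skew-symmetric
endomorphisms changes sign when two factors are exchanged. Summing over
distinct indices and using \eqref{br}, we find
$$\tr C^3=\sum_{i,j,l}\tr(a_{li}a_{jl}a_{ij})
=\frac12\sum_{i,j,l}\tr\big(a_{li}[a_{jl},a_{ij}]\big)
=\frac{k-2}2\tr C^2 .$$
So $\tr\big(C^2(\Id-C)\big)\le0$. By \eqref{le}, every eigenvalue of $C$
is then $0$ or $1$. As $\tr C=0$, we obtain $C=0$.

Suppose that $k=3$, so that $\dim W\le3$. By \eqref{br}, the map
$e_i\wedge e_j\mapsto a_{ij}$ is a homomorphism $\so(H)\to\so(W)$. If it
were non-zero, it would be an isomorphism. Since all automorphisms of
$\so(3)$ are inner, we would have $a_{ij}=u_i\wedge u_j$ for some
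orthonormal basis $u=(u_1,u_2,u_3)$ of $W$. Then $Cu=2u$, contrary to
\eqref{le}. The claim is proved.

We now have $A_{ij}=e_i\wedge e_j$, so $\so(H)\subset\fg$. As $\so(H)$
annihilates no non-zero element of $\Lambda^pH$ for $0<p<k$, the form
$\omega$ lies in $\Lambda^kH\oplus\Lambda^kW$. This is \eqref{nf}, because
$\dim W\le k$. Finally, for $B\in\fg$ and $w\in W$, evaluate
$B\cdot\omega=0$ on $(e_1,\dots,e_k)$ with $e_i$ replaced by $w$:
$$0=\omega_i(Bw)+\sum_{j\ne i}\la A_{ij}w,Be_j\ra=\la e_i,Bw\ra .$$
Thus $\fg$ preserves $W$, and hence $H$.
\end{proof}

\section{Weyl-parallel forms}

We can now prove the classification theorem of \cite[Section 5]{BM}. As
in that paper, the product decomposition is a local one.

\begin{theorem}[Belgun-Moroianu]\label{main}
Let $D$ be a Weyl structure on a connected conformal manifold $(M^n,c)$,
and let $\omega\ne0$ be a $D$-parallel weightless $k$-form,
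$1\le k\le n-1$. Then at least one of the following holds.
\begin{enumerate}
\item $D$ is closed.
\item $n=4$, $k=2$, a constant multiple of $\omega$ is the fundamental
form of an integrable complex structure $J$ compatible with $c$, and $D$
is the canonical Weyl structure of $(c,J)$, i.e.\ the only one
preserving $J$.
\item Near every point, $(M,c)$ is a conformal product of two manifolds
$(M_1^{n_1},c_1)$ and $(M_2^{n_2},c_2)$, and $D$ is its adapted Weyl
structure. In terms of the weightless volume forms $\omega_1,\omega_2$ of
the factors and of constants $\lambda,\mu$, one has
\begin{enumerate}
\item $\omega=\lambda\omega_1$ or $\omega=\lambda\omega_2$ if
$n_1\ne n_2$;
\item $\omega=\lambda\omega_1+\mu\omega_2$ if $n_1=n_2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Each alternative descends from the universal cover, so we may take $M$
simply connected and oriented. The Hodge operator is parallel and
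exchanges $\omega_1$ and $\omega_2$ up to sign, so we may also assume
$2k\ge n$. Suppose that $D$ is not closed. Pick a point $x$ with
$F_x\ne0$, and let $\fg\subset\so(V)$ be the stabilizer of $\omega_x$,
where $V=T_xM$. Since $\nabla\omega=0$, the algebra $\fg$ contains the
holonomy algebra of $\nabla$, and in particular all the $R_{X,Y}$.

It is enough to find a $\fg$-invariant subspace $H\subset V$ of dimension
$k$ for which $\omega_x$ has the form \eqref{nf}. Indeed, the holonomy
group of $\nabla$ is connected, so it then preserves $H$, $H^\perp$ and
their volume forms. Parallel transport extends these to parallel
distributions $H_1,H_2$ with parallel volume forms $\omega_1,\omega_2$,
and \eqref{nf} holds on all of $M$ with the same constants. By Lemma
\ref{prod} we are in case (3).

Let $n\ge5$. Then $\so(V)$ is simple and $k\ge3$. The subspace $\fk$
spanned by $[\fg^\perp,\fg^\perp]$ and the contractions of $\omega_x$ is
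$\fg$-invariant. By Lemma \ref{curv} it is orthogonal to $F_x\ne0$, so
Lemma \ref{simple} gives $\fk=\fg$. Thus $\fg$ contains the contractions
of $\omega_x$, and Lemma \ref{plucker} provides $H$.

Let $n\le4$. Then either $k=n-1$, and we take $H=(\ker\omega_x)^\perp$, or
$n=4$ and $k=2$. In the latter case $\omega$ is a parallel skew-symmetric
endomorphism $J$, and $J_x$ commutes with $\fg$. If $J_x^2$ is not a
scalar, it has two $J_x$-invariant eigenspaces of dimension $2$, and we
take one of them as $H$. Otherwise, after multiplying $\omega$ by a
constant, $J^2=-\Id$ everywhere. The Nijenhuis tensor of $J$ vanishes,
because $DJ=0$ and $D$ is torsion-free, so $J$ is integrable. Moreover the
exterior product with $\omega$ is injective on 1-forms, so \eqref{d}
determines $\theta$, and hence $D$. This is case (2).
\end{proof}

\begin{remark}
In case (1) the connection is locally Riemannian, and its parallel forms
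are the invariants of the holonomy groups given by the theorems of de
Rham and Berger-Simons \cite[Ch.~10]{Be}. These theorems play no part in
the proof above.
\end{remark}

\begin{remark}
The same lemmas determine the holonomy algebra $\fh$ of $\nabla$ on a
non-closed conformal product of dimension $n\ge5$. At a point where
$F\ne0$ we have $\fh\subset\fg:=\so(H_1)\oplus\so(H_2)$. Lemmas
\ref{curv}\,(i) and \ref{simple} apply to both algebras, and give
$$\fh=[\fh^\perp,\fh^\perp]\supset[\fg^\perp,\fg^\perp]=\fg .$$
So $\fh=\fg$, in agreement with Grabbe's result \cite{Gr}.
\end{remark}

\end{document}
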